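\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}
\def\m{\mathfrak m}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\gr{\operatorname{gr}}
\def\depth{\operatorname{depth}}
\def\ini{\operatorname{in}}
\def\tp{\mathrm{top}}

\begin{document}

\title[Hilbert functions of contracted ideals]{On the Hilbert functions of contracted ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} 13D40, 13A30, 13H05, 13P10}
\thanks{{\em Key words and phrases.} contracted ideal, lex-segment ideal, $h$-polynomial, associated graded ring, Gr\"obner fan}

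\begin{abstract}
Let $I$ be a contracted ideal in a two-dimensional regular local ring, with $h$-polynomial $\sum h_jz^j$. Conca, De Negri, Jayanthan, and Rossi conjectured that $h_2\ge 0$. This is shown to be false, and the exact range of $h_2$ is found for each value of the deviation $\ell(I^2/QI)$, where $Q$ is a minimal reduction of $I$. The sequences $(h_j)_{j\ge2}$ are completely classified when the associated graded ring has positive depth, and all linear inequalities among the first terms of the Hilbert--Samuel function, normalized by $e_0$ and $e_1$, and $e_2$ are determined without any depth assumption. A related conjecture of Conca, De Negri, and Rossi on the hypergeometric fan is proved.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(R,\m)$ is a regular local ring of dimension two whose residue field is infinite. This paper asks which Hilbert functions belong to contracted ideals of $R$. For an integrally closed $\m$-primary ideal the Hilbert series has a numerator of degree at most one, by the theorem of Lipman and Teissier \cite{LT}. Integrally closed ideals are contracted, and the two classes share much of Zariski's theory \cite[Appendix 5]{ZS}. One might therefore expect the higher coefficients of the numerator to be restricted for contracted ideals as well. It turns out that, in two precise senses, they obey no restrictions beyond those valid in every two-dimensional Cohen--Macaulay local ring. We first fix the terminology and review the background.

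An $\m$-primary ideal $I$ is \emph{contracted} if $IR[\m/x]\cap R=I$ for some $x\in\m\setminus\m^2$. This holds if and only if $\mu(I)=\mathrm o(I)+1$, where $\mu(I)$ is the minimal number of generators and $\mathrm o(I)=\max\{n\mid I\subseteq\m^n\}$; see \cite[Chapter 14]{SH}. The basic examples are the \emph{lex-segment ideals}
\[
L(a)=(x^{d-i}y^{a_i}\mid 0\le i\le d),\qquad 0=a_0<a_1<\dots<a_d,\quad d\ge1,
\]
where $x,y$ is a fixed regular system of parameters.

\begin{defn}\label{def}
Let $A$ be a two-dimensional Cohen--Macaulay local ring with infinite residue field, and let $I$ be primary to its maximal ideal. The integers $h_j=h_j(I)$ and $e_i=e_i(I)$ are defined by
\[
\sum_{n\ge0}\ell(I^n/I^{n+1})z^n=\frac{\sum_j h_jz^j}{(1-z)^2},
\qquad
\ell(A/I^n)=e_0\binom{n+1}{2}-e_1n+e_2\quad(n\gg0).
\]
The \emph{deviation} of $I$ is $V(I)=\ell(I^2/QI)$, where $Q$ is a minimal reduction of $I$. It does not depend on $Q$.
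\end{defn}

Conca, De Negri, Jayanthan, and Rossi \cite{CDJR} studied the associated graded rings $\gr(I)=\bigoplus_n I^n/I^{n+1}$ of contracted ideals. For homogeneous ideals of $K[x,y]$ they reduced the problem to lex-segment ideals by means of Zariski's factorization. Conca, De Negri, and Rossi \cite{CDR} then related lex-segment ideals to the Gr\"obner fan of the rational normal curve and classified those with $\gr(I)$ Cohen--Macaulay. Each of the two papers left a conjecture on Hilbert functions.\footnote{Both conjectures are paraphrased from memory in the present notation. No proof below depends on their original wording.} The first is the following.

\begin{conj}[\cite{CDJR}]\label{conj}
Every contracted ideal $I$ satisfies $h_2(I)\ge0$.
\end{conj}

The answer is governed by Macaulay's bound. For $j\ge1$ and $\nu>0$, write $\nu=\binom{u_j}{j}+\binom{u_{j-1}}{j-1}+\dots+\binom{u_i}{i}$ with $u_j>\dots>u_i\ge i\ge1$. Put $\nu^{\langle j\rangle}=\binom{u_j+1}{j+1}+\dots+\binom{u_i+1}{i+1}$, and put $0^{\langle j\rangle}=0$.

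\begin{thm}\label{A}
For integers $V\ge0$ and $h$ the following conditions are equivalent.
\begin{enumerate}[$(1)$]
\item Some contracted ideal $I$ of $R$ has $V(I)=V$ and $h_2(I)=h$.
\item $V-V^{\langle2\rangle}\le h\le \frac32V$.
\end{enumerate}
The ideal in $(1)$ can be chosen to be a lex-segment ideal. In particular, Conjecture \ref{conj} is true for deviation at most $2$ and false for every larger deviation.
\end{thm}

\noindent
An explicit counterexample is $L(0,2,5,7,9,11,13,14,17,19,21,22)$. Its first three powers have colengths $140$, $519$, $1136$, so $h_2=1136-3\cdot519+3\cdot140=-1$.

When $\gr(I)$ has positive depth, all the coefficients from $h_2$ on can be described at once.

\begin{thm}\label{B}
Let $(c_j)_{j\ge2}$ be integers, almost all zero, and put $\nu_n=\sum_{j\ge n}c_j$. The following conditions are equivalent.
\begin{enumerate}[$(1)$]
\item There is a lex-segment ideal $I$ of $R$ with $\depth\gr(I)>0$ and $h_j(I)=c_j$ for all $j\ge2$.
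\item There is a pair $(A,I)$ as in Definition \ref{def} with $\depth\gr(I)>0$ and $h_j(I)=c_j$ for all $j\ge2$.
\item $\nu_n\ge0$ and $\nu_{n+1}\le\nu_n^{\langle n\rangle}$ for all $n\ge2$.
\end{enumerate}
\end{thm}

\noindent
For instance, $(h_2,h_3,h_4,\dots)=(-1,4,0,\dots)$ occurs. It also follows that any finitely many of $h_2,h_3,\dots$ can be prescribed arbitrarily (Corollary \ref{free}).

In arbitrary depth we determine the linear inequalities. For $n\ge1$ set
\[
\sigma_n(I)=\frac1n\left[\ell(A/I^n)-e_0\binom{n+1}{2}+e_1n\right].
\]
The sequences $(\sigma_n)_{n\ge1}$ and $(h_j)_{j\ge2}$ determine each other linearly, by Lemma \ref{tau}.

\begin{thm}\label{C}
For real numbers $\beta,\beta_1,\dots,\beta_s$ the following conditions are equivalent.
\begin{enumerate}[$(1)$]
\item $\beta e_2(I)+\sum_{n=1}^s\beta_n\sigma_n(I)\ge0$ for every lex-segment ideal $I$ of $R$.
\item The same inequality holds for every pair $(A,I)$ as in Definition \ref{def}.
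\item $\beta\ge0$, and $\beta_1+\dots+\beta_p\ge0$ for $1\le p\le s$.
\end{enumerate}
\end{thm}

\noindent
Thus everything follows from $\sigma_1\ge\sigma_2\ge\dots\ge0$ and $e_2\ge0$. Here $\sigma_1\ge0$ is Northcott's inequality \cite{No} and $e_2\ge0$ is Narita's \cite{Na}.

The second conjecture, from \cite[Section 6]{CDR}, concerns the dependence of $e_0(L(a))$ and $e_1(L(a))$ on $a$. Both are linear on each maximal cone of the Gr\"obner fan of the rational normal curve. The conjecture predicts that two cones give the same pair of linear forms exactly when their initial ideals have the same top-dimensional part. These parts label the cones of the hypergeometric fan of \cite{SST}. We confirm this in Theorem \ref{D}.

Section 2 collects the general inequalities and the calculus of lex-segment ideals. Theorem \ref{B} is proved in Section 3. The main point is a construction that encodes an arbitrary finite order ideal of monomials in one sequence $a$, using a subadditive function on a cyclic group of the kind familiar from Gomory's work \cite{G}. Theorems \ref{A} and \ref{C} are proved in Section 4, and Section 5 treats the Gr\"obner fan.

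We write $\ell$ for length, $\lambda_n(I)=\ell(A/I^n)$ for $n\ge0$, and $[p,q]$ for an interval of integers.

\section{Preliminaries}

Let $(A,I)$ be as in Definition \ref{def}, with residue field $k$, and let $Q=(f,g)$ be a minimal reduction of $I$. Put
\[
\tau_n=\tau_n(I)=\sum_{j\ge n}h_j\qquad(n\ge2).
\]

\begin{lem}\label{tau}
For $n\ge2$ one has $\lambda_n-2\lambda_{n-1}+\lambda_{n-2}=e_0-\tau_n$. Moreover
\[
n\sigma_n=\sum_{j\ge2}\tau_j\min\{n,j-1\}\quad(n\ge1),\qquad e_2=\sum_{j\ge2}(j-1)\tau_j .
\]
\end{lem}

\begin{proof}
We have $(1-z)^2\sum_n\lambda_nz^n=z\sum_jh_jz^j/(1-z)$ and $e_0=\sum_jh_j$, which gives the first formula. The second difference at $n\ge2$ of the function $n\mapsto\min\{n,j-1\}$ is $-1$ if $n=j$ and $0$ otherwise. Hence
\[
\lambda_n-e_0\binom{n+1}{2}-\sum_{j\ge2}\tau_j\min\{n,j-1\}
\]
is a linear function of $n\ge0$ that vanishes at $0$. Comparison with the Hilbert--Samuel polynomial shows that it equals $-e_1n$, and also gives the formula for $e_2$.
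\end{proof}

The next lemma is due to Huneke \cite[Lemma 2.4]{H}. The short argument is recalled for convenience.

\begin{lem}\label{hun}
For $n\ge2$,
\[
\tau_n=\ell(I^n/QI^{n-1})-\ell\big((I^{n-1}:Q)/I^{n-2}\big).
\]
The last term vanishes if $n=2$ or if $\depth\gr(I)>0$. In particular $\tau_2=V(I)$.
\end{lem}

\begin{proof}
Since $f,g$ is a regular sequence, $\ell(A/Q)=e_0$ and there is an exact sequence
\[
0\to A/(I^{n-1}:Q)\to (A/I^{n-1})^2\to Q/QI^{n-1}\to0 .
\]
Taking lengths and using Lemma \ref{tau}, we obtain the formula. For $n=2$ we have $I:Q=A$. If $\depth\gr(I)>0$, then no nonzero element of $\gr(I)$ is killed by the initial forms of both $f$ and $g$, because these form a system of parameters. Hence $I^{n-1}:Q=I^{n-2}$.
\end{proof}

We shall use Macaulay's theorem \cite[Theorem 4.2.10]{BH}. For non-negative integers $\nu_0=1,\nu_1,\nu_2,\dots$ it asserts the equivalence of three conditions:
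\begin{itemize}
\item the sequence is the Hilbert function of a standard graded algebra over a field;
\item it counts, degree by degree, the elements of an order ideal of some $\N^r$;
\item $\nu_{n+1}\le\nu_n^{\langle n\rangle}$ for all $n\ge1$.
\end{itemize}
The following consequence is a weak form of the bounds over Artinian rings in \cite{B}.

\begin{lem}\label{mac}
$\ell(I^{n+1}/QI^n)\le\ell(I^n/QI^{n-1})^{\langle n\rangle}$ for all $n\ge1$.
\end{lem}

\begin{proof}
The ring $T=A/Q\oplus\bigoplus_{n\ge1}I^n/QI^{n-1}$ is generated in degree one over $A/Q$. Take a composition series $0=\mathfrak a_0\subset\dots\subset\mathfrak a_e=A/Q$. Each $\mathfrak a_iT/\mathfrak a_{i-1}T$ is a cyclic $T$-module, generated in degree zero and killed by the maximal ideal of $A$. It is therefore isomorphic to a standard graded $k$-algebra. The fiber product of these algebras over $k$ is again standard graded, and its dimension in each degree $n\ge1$ is $\ell(T_n)$. Now apply Macaulay's theorem.
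\end{proof}

The next inequality is in the spirit of the description of cones of Hilbert functions by Boij and Smith \cite{BS}. It has a direct proof.

\begin{prop}\label{mono}
$\sigma_1\ge\sigma_2\ge\dots\ge0$ and $e_2\ge0$.
\end{prop}

\begin{proof}
Put $S_n=I^n/Q^{n-1}I$. Since $Q^{n-1}/Q^{n-1}I\cong(A/I)^n$, we have
\[
\ell(S_n)=e_0\binom n2+n\lambda_1-\lambda_n=n(\sigma_1-\sigma_n).
\]
Consider the map
\[
\Phi:A^{n+1}\to A^n,\qquad (u_0,\dots,u_n)\mapsto(fu_i-gu_{i-1})_{1\le i\le n}.
\]
We claim that the induced map $S_n^{\,n+1}\to S_{n+1}^{\,n}$ is injective.

First, if $\Phi(u)=0$, then $f^iu_i=g^iu_0$ for all $i$. Since $f^n,g^n$ is a regular sequence, $u_i=f^{n-i}g^iv$ for some $v\in A$. Thus $\ker\Phi\subseteq(Q^n)^{n+1}$.

The same computation applies to the variables $X,Y$ of a polynomial ring over any field $F$. It shows that the corresponding map $F[X,Y]_{n-1}^{\,n+1}\to F[X,Y]_n^{\,n}$ is injective. Both spaces have dimension $n(n+1)$. So the determinant of this map is nonzero in every characteristic, and the map is bijective over $\Z$. Substituting $f,g$ and multiplying by $I$, we find that $\Phi$ maps $(Q^{n-1}I)^{n+1}$ onto $(Q^nI)^n$.

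Now suppose $\Phi(u)\in(Q^nI)^n$. Then $u\in(Q^{n-1}I)^{n+1}+\ker\Phi=(Q^{n-1}I)^{n+1}$, which proves the claim.

It follows that $(n+1)\ell(S_n)\le n\,\ell(S_{n+1})$, that is, $\sigma_{n+1}\le\sigma_n$. Finally $\sigma_n=e_2/n$ for $n\gg0$. Hence $\sigma_n$ tends to $0$, so that all $\sigma_n$ and $e_2$ are non-negative.
\end{proof}

We now return to $R$. Define $L(a)$ by the same formula for every weakly increasing sequence $a=(a_0,\dots,a_d)$ with $a_0=0$. For $n\ge1$ and $0\le k\le nd$ put
\[
a^{(n)}_k=\min\{a_{i_1}+\dots+a_{i_n}\mid i_1+\dots+i_n=k,\ 0\le i_p\le d\}.
\]
The following is standard; compare \cite[Section 3]{CDR}.

\begin{lem}\label{lex}
One has $\ell(R/L(a))=\sum_ia_i$ and $L(a)^n=L(a^{(n)})$. If $a$ is strictly increasing, then $L(a)$ is contracted.
\end{lem}

\begin{proof}
Since $L(a):x=L(a_0,\dots,a_{d-1})$ and $L(a)+(x)=(x,y^{a_d})$, the first formula follows by induction on $d$. The second is obtained by multiplying generators. If $a$ is strictly increasing, then $\mathrm o(L(a))=d$ and $\m L(a)=L(0,a_0+1,\dots,a_d+1)$. Hence $\mu(L(a))=d+1$.
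\end{proof}

\begin{lem}\label{add}
Given lex-segment ideals $I$ and $J$, there is a lex-segment ideal $L$ with $h_j(L)=h_j(I)+h_j(J)$ for all $j\ge2$. In particular $V(L)=V(I)+V(J)$.
\end{lem}

\begin{proof}
Write $I=L(a_0,\dots,a_d)$ and $J=L(b_0,\dots,b_{d'})$. Put
\[
u_i=a_i\quad(0\le i\le d),\qquad u_{d+j}=a_d+b_j+ja_d\quad(0\le j\le d'),
\]
and let $L=L(u)$. Every increment of $u$ beyond the index $d$ exceeds every increment up to $d$. Consider a decomposition $k=i_1+\dots+i_n$ that attains $u^{(n)}_k$. It cannot contain both an index $i_p<d$ and an index $i_q>d$, since replacing them by $i_p+1$ and $i_q-1$ would lower the sum. Therefore
\[
u^{(n)}_k=a^{(n)}_k\quad(k\le nd),\qquad u^{(n)}_{nd+j}=na_d+b^{(n)}_j+ja_d\quad(0\le j\le nd').
\]
By Lemma \ref{lex},
\[
\lambda_n(L)=\lambda_n(I)+\lambda_n(J)+n^2a_dd'+a_d\binom{nd'+1}{2}
\]
for all $n\ge0$. The last two terms have constant second difference. Hence $\tau_n(L)=\tau_n(I)+\tau_n(J)$ for $n\ge2$ by Lemma \ref{tau}.
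\end{proof}

\section{Proof of Theorem \ref{B}}

Let $\mathcal O\subseteq\N^r$, $r\ge1$, be a finite order ideal. For $v\in\N^r$ write $|v|=\sum v_i$, and put
\[
\mathcal O_n=\{v\in\mathcal O\mid|v|=n\},\qquad \mathcal O^+=\bigcup_{n\ge2}\mathcal O_n.
\]
Our aim is a lex-segment ideal $L$ with $\depth\gr(L)>0$ and $\tau_n(L)=\#\mathcal O_n$ for all $n\ge2$.

Choose $s\ge2$ with $|v|\le s$ for all $v\in\mathcal O$, and set
\[
t=s+1,\qquad d=t^r,\qquad \pi(v)=\sum_{i=1}^rv_it^{i-1}.
\]
By the uniqueness of expansions in base $t$, the map $\pi$ sends $\{v\mid|v|\le s\}$ injectively into $[0,d-1]$. For $i\in\Z$ define
\[
\psi(i)=\min\Big(\{s+1\}\cup\{|v|\mid v\in\N^r,\ \pi(v)\equiv i\bmod d\}\Big).
\]
Then $\psi$ has period $d$, it satisfies $\psi(i+j)\le\psi(i)+\psi(j)$, and $\psi(\pi(v))=|v|$ whenever $|v|\le s$. For $0\le i\le d$ put
\[
\varphi(i)=\begin{cases}\psi(i)+1&\text{if } i\in\pi(\mathcal O^+),\\ \psi(i)&\text{otherwise,}\end{cases}
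\qquad\quad a_i=ci+\varphi(i),\quad\text{where } c=s+2 .
\]
We have $0\le\varphi\le s+1$ and $\varphi(0)=\varphi(d)=0$. So $a$ is strictly increasing with $a_0=0$, and $L=L(a)$ is a lex-segment ideal.

\begin{lem}\label{key}
Let $n\ge1$ and $0\le k\le nd$, and write $k=qd+i$ with $0\le i<d$. Then
\[
a^{(n)}_k=ck+\psi(i)+\varepsilon,
\]
where $\varepsilon=1$ if $i=\pi(v)$ for some $v\in\mathcal O^+$ with $q+|v|>n$, and $\varepsilon=0$ otherwise.
\end{lem}

\begin{proof}
The number $a^{(n)}_k-ck$ is the minimum of $\sum_p\varphi(i_p)$ over the decompositions $k=i_1+\dots+i_n$ with $0\le i_p\le d$. It is at least $\psi(i)$, because $\varphi\ge\psi$ and $\psi$ is subadditive. It is at most $\varphi(i)$: use $q$ summands equal to $d$, one summand equal to $i$ if $i\ne0$, and zeros. This settles the case $i\notin\pi(\mathcal O^+)$.

Let $i=\pi(v)$ with $v\in\mathcal O^+$. We must show that the value $\psi(i)=|v|$ is attained if and only if $q+|v|\le n$.

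Suppose $q+|v|\le n$. Take $v_j$ summands equal to $t^{j-1}$ for each $j$, then $q$ summands equal to $d$, and fill up with zeros. Since $\varphi(t^{j-1})=1$, the sum is $|v|$.

Conversely, suppose $\sum_p\varphi(i_p)=|v|$. Then $\varphi(i_p)=\psi(i_p)\le s$ for each $p$. Choose $w_p\in\N^r$ with $\pi(w_p)\equiv i_p\bmod d$ and $|w_p|=\psi(i_p)$. The vector $\sum_pw_p$ has degree $|v|\le s$, and its image under $\pi$ is congruent to $\pi(v)$. Hence $\sum_pw_p=v$. As $\mathcal O$ is an order ideal, every $w_p$ lies in $\mathcal O$. The equality $\varphi(i_p)=\psi(i_p)$ excludes $w_p\in\mathcal O^+$, so $|w_p|\le1$. Thus exactly $|v|$ of the $w_p$ are nonzero, and the corresponding $i_p$ add up to $i$. The other $n-|v|$ summands are $0$ or $d$. Therefore $q\le n-|v|$.
\end{proof}

\begin{prop}\label{real}
One has $\tau_n(L)=\#\mathcal O_n$ for all $n\ge2$, and $\depth\gr(L)>0$.
\end{prop}

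\begin{proof}
For $v\in\mathcal O^+$ there are $\min\{n,|v|-1\}$ integers $q\in[0,n-1]$ with $q+|v|>n$. So Lemmas \ref{lex} and \ref{key} give, for all $n\ge0$,
\[
\lambda_n(L)=c\binom{nd+1}{2}+n\sum_{i=0}^{d-1}\psi(i)+\sum_{v\in\mathcal O^+}\min\{n,|v|-1\}.
\]
The second difference at $n\ge2$ is $cd^2-\#\mathcal O_n$. By Lemma \ref{tau}, $e_0(L)=cd^2$ and $\tau_n(L)=\#\mathcal O_n$.

Next let $u=y^{cd}\in L$ and $n\ge1$. The condition $q+|v|>n$ is unchanged when $q$ and $n$ both increase by one. Hence Lemma \ref{key} shows that
\[
a^{(n+1)}_{k+d}=cd+a^{(n)}_k\qquad(0\le k\le nd).
\]
In particular $a^{(n+1)}_d=cd$. The ideal $L^{n+1}+(u)$ is given by the sequence $\min\{a^{(n+1)}_k,cd\}$. Therefore
\[
\ell\big(R/(L^{n+1}:u)\big)=\lambda_{n+1}(L)-\ell\big(R/(L^{n+1}+(u))\big)=\sum_{k=0}^{nd}a^{(n)}_k=\lambda_n(L).
\]
Since $L^n\subseteq L^{n+1}:u$, equality holds for every $n\ge1$. So the class of $u$ in $L/L^2$ is a nonzerodivisor of $\gr(L)$.
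\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
$(1)\Rightarrow(2)$ is clear.

$(2)\Rightarrow(3)$ By Lemma \ref{hun} we have $\nu_n=\tau_n(I)=\ell(I^n/QI^{n-1})$. Apply Lemma \ref{mac}.

$(3)\Rightarrow(1)$ Put $\nu_0=1$ and $\nu_1=\max\{\nu_2,1\}$. Then $\nu_{n+1}\le\nu_n^{\langle n\rangle}$ for all $n\ge1$. By Macaulay's theorem there is a finite order ideal $\mathcal O$ with $\#\mathcal O_n=\nu_n$ for all $n$. The ideal $L$ of Proposition \ref{real} has positive depth of $\gr(L)$, and $h_j(L)=\nu_j-\nu_{j+1}=c_j$ for $j\ge2$.
\end{proof}

\begin{cor}\label{free}
For all integers $c_2,\dots,c_s$ there is a lex-segment ideal $I$ with $\depth\gr(I)>0$ and $h_j(I)=c_j$ for $2\le j\le s$.
\end{cor}

\begin{proof}
Put $\nu_2=N$, put $\nu_{j+1}=\nu_j-c_j$ for $2\le j\le s$, and put $\nu_j=0$ for $j>s+1$. If $\binom uj$ is the leading term in the expansion of $\nu$, then $\nu^{\langle j\rangle}-\nu\ge\binom{u}{j+1}$. So this difference tends to infinity with $\nu$, and condition $(3)$ of Theorem \ref{B} holds for large $N$.
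\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{C}}

The remaining extremal examples come from sumsets. Let $B\subseteq[0,d]$ contain $0$ and $d$. Write $nB$ for the set of sums of $n$ elements of $B$, with $0B=\{0\}$. Let $L_B=L(a)$, where $a_i=2i$ for $i\in B$ and $a_i=2i+1$ for $i\notin B$. This is a lex-segment ideal.

\begin{lem}\label{sum}
$\lambda_n(L_B)=(nd+1)^2-\#(nB)$ for all $n\ge0$. In particular $e_0(L_B)=2d^2$.
\end{lem}

\begin{proof}
Each $k\in[0,nd]$ is a sum of $n$ elements of $[0,d]$ of which at most one differs from $0$ and $d$. Hence $a^{(n)}_k=2k$ for $k\in nB$, and $a^{(n)}_k=2k+1$ otherwise. Apply Lemma \ref{lex}.
\end{proof}

For $B=\{0,1,7,11\}$ the sets $B$, $2B$, $3B$ have $4$, $10$, $20$ elements. This gives the example of the introduction, with $(V,h_2)=(3,-1)$. For $B=\{0,1,3,4\}$ the numbers are $4$, $9$, $13$. Then $\lambda_1,\lambda_2,\lambda_3$ are $21$, $72$, $156$ and $e_0=32$, so that $(V,h_2)=(2,3)$.

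\begin{proof}[Proof of Theorem \ref{A}]
$(1)\Rightarrow(2)$ We have $\tau_2=V$ and $\tau_3=V-h$. Lemmas \ref{hun} and \ref{mac} give
\[
V-h\le\ell(I^3/QI^2)\le V^{\langle2\rangle}.
\]
Lemma \ref{tau} and Proposition \ref{mono} give
\[
0\le6(\sigma_2-\sigma_3)=\tau_2+2\tau_3=3V-2h .
\]

$(2)\Rightarrow(1)$ If $h\le V$, apply Theorem \ref{B} with $\nu_2=V$, $\nu_3=V-h$, and $\nu_n=0$ for $n\ge4$. Suppose $h>V$ and put $p=h-V$, so that $V-2p\ge0$. By the first case the pair $(V-2p,V-2p)$ is realized by a lex-segment ideal. Using Lemma \ref{add}, add $p$ copies of the pair $(2,3)$ of $L_{\{0,1,3,4\}}$. The result is $(V,h)$.

For the last assertion, note that $V^{\langle2\rangle}=V$ for $V\le2$ and $V^{\langle2\rangle}>V$ for $V\ge3$.
\end{proof}

For Theorem \ref{C} we need sets whose sumsets stay thin up to a given step and are full at the next one. The classical digit construction of additive bases provides them.

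\begin{lem}\label{thin}
Let $q\ge2$, $t\ge2$, and $d=qt^q$. There is a set $B\subseteq[0,d]$ containing $0$ and $d$ such that $\#B\le2q^2t$ and $nB=[0,nd]$ for all $n\ge q$.
\end{lem}

\begin{proof}
Let
\[
B'=\{ut^q+jt^i\mid 0\le u<q,\ 0\le j<t,\ 0\le i<q\},\qquad B=B'\cup(d-B').
\]
Expansion in base $t$ shows that $qB'$ contains every non-negative integer less than $(q^2-q+1)t^q$. This number exceeds $qd/2$. By symmetry $qB=[0,qd]$. Since $0,d\in B$, the assertion follows for all $n\ge q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
$(3)\Rightarrow(2)$ Put $b_p=\beta_1+\dots+\beta_p$. Then
\[
\sum_{n=1}^s\beta_n\sigma_n=\sum_{p=1}^{s-1}b_p(\sigma_p-\sigma_{p+1})+b_s\sigma_s,
\]
and Proposition \ref{mono} applies.

$(2)\Rightarrow(1)$ is clear.

$(1)\Rightarrow(3)$ By Theorem \ref{B} there is a lex-segment ideal with $\tau_j=1$ for $2\le j\le N+1$ and $\tau_j=0$ for larger $j$. By Lemma \ref{tau} it has $e_2=\binom{N+1}2$ and $0\le\sigma_n\le N$. Letting $N\to\infty$, we obtain $\beta\ge0$.

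Fix $1\le p\le s$ and take $B$ as in Lemma \ref{thin} with $q=p+1$. By Lemma \ref{sum},
\[
\lambda_n(L_B)=nd(nd+1)+\big(nd+1-\#(nB)\big),
\]
and the second summand vanishes for $n>p$. Hence $e_2(L_B)=0$ and $n\sigma_n(L_B)=nd+1-\#(nB)$. For $n\le p$ we have $\#(nB)\le(2q^2t)^p$, whereas $d=qt^{p+1}$. Thus, as $t\to\infty$, the quotient $\sigma_n(L_B)/d$ tends to $1$ for $n\le p$, and it equals $0$ for $n>p$. Dividing the inequality in $(1)$ by $d$ and passing to the limit gives $\beta_1+\dots+\beta_p\ge0$.
\end{proof}

\section{Analysis of the Gr\"obner fan}

Fix $d\ge1$ and a field $K$. Let $P$ be the kernel of the map
\[
S=K[t_0,\dots,t_d]\to K[X,Y],\qquad t_i\mapsto X^{d-i}Y^i,
\]
and let $M$ be a monomial initial ideal of $P$. For $n\ge0$ and $0\le k\le nd$ there is exactly one monomial $t^\alpha\notin M$ with $|\alpha|=n$ and $\sum_ii\alpha_i=k$. Denote its exponent by $\alpha_M(n,k)$, and put
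\[
\Sigma_M(n)=\sum_{k=0}^{nd}\alpha_M(n,k)\in\Z^{d+1}.
\]
The exponents of the monomials outside $M$ form a finite disjoint union of translates of coordinate faces of $\N^{d+1}$ of dimension at most two. So there are vectors $\mathbf e_i(M)\in\mathbb Q^{d+1}$ with
\[
\Sigma_M(n)=\mathbf e_0(M)\binom{n+1}2-\mathbf e_1(M)\,n+\mathbf e_2(M)\qquad(n\gg0).
\]

By \cite[Proposition 1.11]{St} there is $a\in\Z^{d+1}$ with $\ini_a(P)=M$, where $\ini_a$ selects the terms of largest weight. For any such $a$,
\begin{equation}\label{opt}
a\cdot\alpha>a\cdot\alpha_M(n,k)\quad\text{whenever } \alpha\ne\alpha_M(n,k),\ |\alpha|=n,\ \textstyle\sum_i i\alpha_i=k .
\end{equation}
Indeed, $t^\alpha-t^{\alpha_M(n,k)}$ lies in $P$, and its initial form cannot involve a monomial outside $M$. If moreover $0=a_0<\dots<a_d$, then $\lambda_n(L(a))=a\cdot\Sigma_M(n)$ by Lemma \ref{lex}. Thus $e_i(L(a))=a\cdot\mathbf e_i(M)$. These are the linear formulas of \cite{CDR}.

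Let $M^{\tp}$ be the intersection of the two-dimensional primary components of $M$. The conjecture of Conca, De Negri, and Rossi is the following statement.

\begin{thm}\label{D}
For monomial initial ideals $M$ and $N$ of $P$ the following conditions are equivalent.
\begin{enumerate}[$(1)$]
\item $\mathbf e_0(M)=\mathbf e_0(N)$ and $\mathbf e_1(M)=\mathbf e_1(N)$.
\item $M^{\tp}=N^{\tp}$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $W=(M+N)/(M\cap N)$, and let $D(n)$ be the number of $k$ with $\alpha_M(n,k)\ne\alpha_N(n,k)$. The monomials with these two exponents, taken over all such $k$, form a basis of $W_n$. Hence $\dim_KW_n=2D(n)$. Condition $(2)$ says that $M$ and $N$ agree at every prime $\mathfrak p$ with $\dim S/\mathfrak p\ge2$. So it is equivalent to $\dim W\le1$, that is, to the boundedness of $D(n)$. Condition $(1)$ is equivalent to the boundedness of $\Sigma_N(n)-\Sigma_M(n)$.

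$(1)\Rightarrow(2)$ Choose $a\in\Z^{d+1}$ with $\ini_a(P)=M$. By \eqref{opt},
\[
D(n)\le a\cdot\big(\Sigma_N(n)-\Sigma_M(n)\big).
\]
So $D(n)$ is bounded.

$(2)\Rightarrow(1)$ The module $W$ is multigraded of dimension at most one. Hence there is $u$ with $(t_it_j)^uW=0$ for all $i\ne j$. Let $u'$ bound the degrees of the minimal generators of $M$ and $N$. A monomial of $M+N$ with two exponents at least $u+u'$ then belongs to $M\cap N$.

Suppose $\alpha_M(n,k)\ne\alpha_N(n,k)$. By the previous paragraph, each of these vectors has at most one entry that is at least $u+u'$. Therefore, with $\epsilon_0,\dots,\epsilon_d$ the unit vectors,
\[
\alpha_M(n,k)=n\epsilon_i+O(1),\qquad \alpha_N(n,k)=n\epsilon_j+O(1)
\]
for some $i,j$, where the bounds are independent of $n$ and $k$. It follows that $ni+O(1)=k=nj+O(1)$, so $i=j$ for large $n$. Thus $\Sigma_N(n)-\Sigma_M(n)$ is a sum of $D(n)$ bounded vectors. Since $D(n)$ is bounded, so is this difference.
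\end{proof}

Theorem \ref{B} is exact but assumes positive depth, while Theorem \ref{C} covers all depths but sees only linear inequalities. We have not obtained an exact classification in depth zero, and we finish with the corresponding question.

\begin{ques}
Let $(A,I)$ be as in Definition \ref{def}, with $\depth\gr(I)=0$. Is there always a contracted ideal $J$ of $R$ with $h_j(J)=h_j(I)$ for all $j\ge2$?
\end{ques}

\end{document}
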